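\documentclass{article}
\usepackage[a4paper, margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\so}{\mathfrak{so}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lm}{Lemma}
\newtheorem{thm}[lm]{Theorem}
\newtheorem{cor}[lm]{Corollary}

\title{Conformal geodesics spiral to almost every point\\ of a generic spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine how a conformal geodesic can break down at a regular point of a Lorentzian manifold. In every dimension the only possibility is a spacelike spiral of infinite length. Timelike conformal geodesics never break down, and neither do conformal geodesics of Einstein metrics. Our main result is that in dimension $4$ spirals are nevertheless the rule: if the $5$-jet of the metric at a point lies in a certain open and dense set, then some conformal geodesic spirals to this point. Thus almost every point of a generic spacetime is the limit of a spiral, and no local invariant can exclude spirals by being non-zero. This answers, for spacetimes, two questions of Wojciech Kami\'nski.
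\end{abstract}

\section{Introduction}

Conformal geodesics are the distinguished curves of a conformal structure \cite{yano,BE}. In general relativity they are used to attach boundaries to spacetimes and to set up coordinates that reach conformal infinity \cite{schmidt,FS}. For these purposes one needs to know whether such a curve can become singular at a point where the metric is regular. This question of Friedrich was studied by Tod \cite{tod}, who asked in particular whether a conformal geodesic can spiral to a point.

Tod excluded spirals for Riemannian Einstein metrics and for several symmetric examples, and further evidence against them came from gravitational instantons \cite{DT}. A general proof in Riemannian signature was proposed in \cite{CDT}, but Kami\'nski \cite{kaminski} then constructed a Riemannian metric on $\R^3$ with a spiral (see also \cite{erratum}). His metric is designed around one given curve. He asked whether spirals are generic and, if they are not, whether a criterion such as the non-vanishing of a conformal invariant excludes spirals to a given point. Among the other signatures he singled out the Lorentzian one as the most important. There the velocity and the acceleration can blow up in finite proper time, and even the absence of spirals for Einstein metrics was only suggested in \cite{tod}.

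This paper answers these questions for spacetimes. We first show that, in any dimension, a conformal geodesic which becomes singular at a point of a Lorentzian manifold is a spacelike spiral of infinite length, and that Einstein metrics have no such curves (Theorem \ref{thm:only}). So the timelike curves used in relativity are always safe. The main result, Theorem \ref{thm:main}, goes in the opposite direction. \emph{In dimension $4$ there is a spiral to every point at which the $5$-jet of the metric satisfies an open and dense non-degeneracy condition.} Near such a point, every compact connected set is even the limit set of a conformal geodesic. It follows that for a generic metric almost every point is the limit of a spiral, and that a criterion of the proposed kind does not exist (Corollary \ref{cor:generic}).

The mechanism is as follows. A small conformal circle has a centre, a radius $\rho$ and a plane. After averaging over one revolution, the centre and the radius hardly move, while the plane obeys the equations of a complex Euler top defined by the Weyl tensor (Section \ref{sec:average}). The solutions are elliptic functions with four poles, one for each principal null direction. When real time passes near a pole, the circle is boosted into a long thin ellipse. We call this a collision. During a collision the centre, the radius and the energy of the top receive kicks which depend on the impact parameter (Section \ref{sec:poles}). The kick of the energy lets us aim at the next pole, with any impact parameter we like (Sections \ref{sec:elliptic} and \ref{sec:collisions}). Four poles are just enough to steer the centre in four dimensions. The change of $\log\rho$ is then the integral of a one-form along the path of the centre. Generically this form is not closed, so we can shrink the circle by leading its centre round smaller and smaller loops (Section \ref{sec:spirals}).

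Several ideas are borrowed. Lemma \ref{lm:develop} uses Cartan's development of curves (see \cite{CS}). Chains of near collisions go back to Poincar\'e's solutions of the second species, and our use of them is inspired by Bolotin and MacKay \cite{BM}. Br\"annstr\"om, De Simone and Gelfreich \cite{BG,BDG} showed for Hamiltonian systems that chaotic fast motion can steer slow variables. We do not use the theorems of these papers, and we prove directly the estimates that we need.

\section{Singular conformal geodesics}

Let $(M,g)$ be a smooth Lorentzian manifold of dimension at least $3$ and signature $(-,+,\dots,+)$. We write $X\cdot Y=g(X,Y)$, identify vectors with co-vectors, and put $(X\wedge Y)Z=(Y\cdot Z)X-(X\cdot Z)Y$. The curvature $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ splits into its Weyl and Schouten parts,
\begin{equation}\label{eq:split}
R(X,Y)=W(X,Y)+LX\wedge Y+X\wedge LY .
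\end{equation}
All arguments are local. By $|\cdot|$ we denote the Euclidean norm in a fixed chart or in a fixed orthonormal frame $e_0,e_1,\dots$, and $c,C$ are positive constants. We use the following notions.
\begin{enumerate}
\item A \emph{conformal geodesic} is a curve, parametrized by proper time $s$, whose velocity $u$ and acceleration $a=\nabla_uu$ satisfy
\begin{equation}\label{eq:cg}
u\cdot u=\pm1,\qquad \nabla_ua=\big(\mp a\cdot a-L(u,u)\big)u\pm Lu .
\end{equation}
As unparametrized curves, the solutions depend only on the conformal class \cite{tod}. Null conformal geodesics are ordinary null geodesics, and we do not consider them.
\item A conformal geodesic $\gamma\colon[0,s_+)\to M$ is \emph{singular at $p\in M$} if it has no extension as a solution to a longer interval $[0,s_+')$ and $\gamma(s)\to p$ as $s\to s_+$.
\item It is a \emph{spiral to $p$} if in addition $s_+=\infty$. This is the definition of \cite{kaminski}.
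\end{enumerate}

\subsection{Conformal geodesics}

For a spacelike curve $x(s)$ with $a\cdot a>0$ we put
\begin{equation}
\rho=(a\cdot a)^{-1/2},\qquad \xi=\rho u,\qquad \zeta=\rho^2a,\qquad m=\xi+i\zeta,\qquad d\phi=ds/\rho .
\end{equation}
Then $m\cdot m=0$ and $\xi\cdot\xi=\zeta\cdot\zeta=\rho^2$. A prime denotes $d/d\phi$.

\begin{lm}\label{lm:system}
For such curves, \eqref{eq:cg} is equivalent to
\begin{equation}\label{eq:system}
x'=\xi,\qquad \nabla_\phi m=\big(-i-iL(\xi,\xi)-L(\xi,\zeta)+L\xi\wedge\zeta\big)m ,
\end{equation}
and it implies $(\log\rho)'=-L(\xi,\zeta)$. Every solution of \eqref{eq:system} which has $m\cdot m=0$ and $\xi\cdot\xi>0$ initially is of this form.
\end{lm}

\begin{proof}
By \eqref{eq:cg} we have $\frac{d}{ds}(a\cdot a)=2L(u,a)$, which is the formula for $(\log\rho)'$. Hence
\[
\nabla_\phi\xi=\zeta-L(\xi,\zeta)\xi,\qquad \nabla_\phi\zeta=-\xi-2L(\xi,\zeta)\zeta-L(\xi,\xi)\xi+\rho^2L\xi .
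\]
These are the real and imaginary parts of the equation for $m$. The operator in \eqref{eq:system} is the sum of an infinitesimal Lorentz transformation and a complex number, so the conditions $m\cdot m=0$ and $m\cdot\bar m>0$ are preserved. Under these conditions the computation can be reversed.
\end{proof}

The advantage of \eqref{eq:system} is that it is a smooth system on the whole of $TM\otimes\CC$, including $m=0$.

\subsection{The only possible singularity}

\begin{lm}\label{lm:develop}
If $\gamma$ is singular at $p$, then it is spacelike, $a\cdot a>0$ for $s$ near $s_+$, and $m\to0$ as $s\to s_+$.
\end{lm}

\begin{proof}
Let $x_0$ be near $p$. Let $\gamma_0(\sigma)$ be a curve in $T_{x_0}M$ starting at $0$ and parametrized by Euclidean length. Consider the following equations for a curve $x(\sigma)$, linear maps $E\colon T_{x_0}M\to T_xM$ and a vector $\Upsilon$:
\[
\dot x=E\dot\gamma_0,\qquad \nabla_{\dot x}E=-(\Upsilon\cdot\dot x+\dot x\wedge\Upsilon)E,\qquad
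\nabla_{\dot x}\Upsilon=(\Upsilon\cdot\dot x)\Upsilon-\tfrac12(\Upsilon\cdot\Upsilon)\dot x+L\dot x ,
\]
with initial values $(x_0,\mathrm{id},0)$. In coordinates the right hand sides are linear in $\dot\gamma_0$, with smooth coefficients. So there are $\sigma_0$ and $C$, independent of $x_0$ and $\gamma_0$, such that the solution exists for $\sigma\le\sigma_0$ and
\begin{equation}\label{eq:close}
|x(\sigma)-x_0-\gamma_0(\sigma)|\le C\sigma^2 .
\end{equation}
The maps $E$ are conformal. By the second equation, near any point of the curve we can choose $\Omega$ so that, along the curve, $d\log\Omega=\Upsilon$ and $E$ is an isometry from $g_{x_0}$ to $\hat g=\Omega^2g$. The last two equations then say that $E$ is $\hat g$-parallel and $\hat L\dot x=0$. Therefore, if $\gamma_0$ is a conformal geodesic of the flat metric $g_{x_0}$, then $x$ is a conformal geodesic of $\hat g$ and hence of $g$. The two curves have the same initial $u$ and $a$.

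Take $x_0=\gamma(s)$ and let $\gamma_0$ be the flat conformal geodesic with the initial data of $\gamma$ at $s$. It is a line, a parabola or a hyperbola, unless $u$ is spacelike and $a\cdot a>0$. In that case it is the ellipse $\xi\sin\phi+\zeta(1-\cos\phi)$. All these are convex plane curves. So if $\gamma_0$ reaches Euclidean distance $r$ from $0$, it does so within length $2\pi r$. For small $r$, \eqref{eq:close} then shows that $\gamma$ later reaches distance $r/2$ from $\gamma(s)$. This is impossible for $s$ near $s_+$. Hence, for every small $r$ and all $s$ near $s_+$, the curve $\gamma_0$ is an ellipse inside the ball of radius $r$.
\end{proof}

\begin{thm}\label{thm:only}
A conformal geodesic of a Lorentzian manifold which is singular at $p$ is a spacelike spiral to $p$, and $a\cdot a\to+\infty$ along it. There is no such curve if $g$ is conformal to an Einstein metric near $p$.
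\end{thm}

\begin{proof}
By Lemma \ref{lm:develop} the curve is spacelike and $\rho\to0$. For an Einstein metric $\rho$ is constant by Lemma \ref{lm:system}. Being singular at $p$ is conformally invariant, so the last claim follows. It remains to prove that $s_+=\infty$.

The system \eqref{eq:system} has degenerate solutions which move along a null geodesic $x(\lambda)$, with $m=(X+iY)k$, $k=dx/d\lambda$ and $|k|$ close to $1$. With $l(\lambda)=L(k,k)$ they satisfy
\[
\lambda'=X,\qquad X'=Y-lX^2Y,\qquad Y'=-X-2lXY^2-lX^3 .
\]
These equations are invariant under $(\phi,X)\mapsto(-\phi,-X)$, so a solution is symmetric about each zero of $X$. A small solution has two such zeros at a distance close to $\pi$. It is therefore periodic with a period $P\in[\pi,3\pi]$, and the odd function $L(\xi,\zeta)=lXY$ has zero integral over a period.

Our singular solution tends to the equilibrium $(p,0)$ of \eqref{eq:system}, so $\phi\to\infty$ along it. Fix a large $\phi_1$. After multiplication by a phase, $m(\phi_1)$ has imaginary part orthogonal to $e_0$. The imaginary part then has Euclidean norm $\rho$, and the real part is within $\rho$ of the null cone. So $m(\phi_1)$ is within $2\rho(\phi_1)$ of the initial value of a small degenerate solution. Let $P$ be the period of that solution. Lipschitz dependence on initial data gives
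\[
|\log\rho(\phi_1+P)-\log\rho(\phi_1)|=\Big|\int_{\phi_1}^{\phi_1+P}L(\xi,\zeta)\,d\phi\Big|\le C\rho(\phi_1)\le C'\int_{\phi_1}^{\phi_1+P}\rho\,d\phi .
\]
The last integral is the proper length of this arc. We add these inequalities over consecutive arcs. Since $\log\rho\to-\infty$, the total length is infinite.
\end{proof}

In particular, a maximal timelike conformal geodesic has no endpoint in $M$. In a globally hyperbolic spacetime it meets every Cauchy surface.

\section{The construction}

From now on $\dim M=4$. The frame identifies the Lorentz algebra $\so(T_xM)$ with $\CC^3$. Under this identification the commutator is the cross product, rotations about $e_0$ are real and boosts are imaginary. On $\CC^3$ the dot denotes the complex bilinear product. The Weyl tensor defines a complex symmetric trace-free matrix $Q$ by $Q(X\wedge Y)=\frac12W(X,Y)$. The eigenvalues of $Q$ are distinct exactly when there are four distinct principal null directions \cite{PR}.

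To $m=\xi+i\zeta$ we associate
\[
T=\xi\otimes\xi+\zeta\otimes\zeta,\qquad S=\zeta\wedge\xi .
\]
If $m\cdot m=0$ and $\xi\cdot\xi=\rho^2>0$, then $z=S/\rho^2\in\CC^3$ generates the rotations of the plane of $\xi$ and $\zeta$. It satisfies $z\cdot z=1$, and $T=-\rho^2\,z\circ z$ as an endomorphism.

\subsection{Small circles}\label{sec:average}

\begin{lm}\label{lm:average}
Near $m=0$ there is a smooth change of variables $(x,m)\mapsto(y,Gm)$ with the following properties. We have $y=x+O(|m|)$, and $G$ is an isometry $T_xM\to T_yM$ times a complex number $1+O(|m|)$. If $Gm$ is again called $m$, then \eqref{eq:system} becomes
\begin{equation}\label{eq:normal}
y'=v+O(|m|^6),\qquad \nabla_\phi m=\big(-i\varpi+QS+\alpha+\beta+O(|m|^6)\big)m .
\end{equation}
The remainders are smooth, the second with values in $\so\oplus\CC$, and $\varpi=1+O(|m|^2)$ is real. Moreover:
\begin{enumerate}
\item The terms $v\in T_yM$, $\alpha\in\so(T_yM)$ and $\beta\in\R$ are universal expressions, bilinear in $T$ and $S$. The coefficients of $v$ are linear in $\nabla R$. Those of $\alpha$ and $\beta$ are linear in $\nabla\nabla R$ plus quadratic in $R$.
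\item Up to terms quadratic in $R$,
\begin{equation}\label{eq:beta}
\beta=\tfrac18T^{ab}(\xi^c\zeta^d-\zeta^c\xi^d)\nabla_a\nabla_cL_{db} .
\end{equation}
\item Up to terms quadratic in $R$ and terms containing derivatives of $L$,
\begin{equation}\label{eq:valpha}
v=-\tfrac18T^{ab}(\nabla_aW)(\zeta,\xi)e_b,\qquad \alpha=\tfrac1{16}T^{ab}(\nabla_a\nabla_bW)(\zeta,\xi).
\end{equation}
\end{enumerate}
\end{lm}

\begin{proof}
We apply the usual averaging procedure in a covariant form. Consider systems
\[
x'=V(x,m),\qquad\nabla_\phi m=(-i+A(x,m))m,
\]
where $V\in T_xM$ and $A\in\so\oplus\CC$ are smooth and vanish at $m=0$. Let $(Y,B)$ be a pair of the same kind which is a homogeneous polynomial of degree $k$ in $(\xi,\zeta)$. Replace $x$ by $\exp_xY$, and replace $m$ by the parallel transport of $e^Bm$ to this point. The new system has the same form. Its Taylor terms of degree less than $k$ are unchanged, and its term of degree $k$ is changed by the derivative of $(Y,B)$ along the rotation $m\mapsto e^{-i\phi}m$. So there is a unique $(Y,B)$ with zero mean over this rotation which replaces the term of degree $k$ by its mean. We do this for $k=1,\dots,5$.

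Invariant polynomials are polynomials in $m\otimes\bar m$, that is in $T$ and $S$. Hence only the degrees $2$ and $4$ survive below degree $6$. All steps are covariant, so the coefficients are universal polynomials in the curvature and its derivatives. Give $\nabla^lR$ the weight $l+2$. The system \eqref{eq:system} is unchanged by constant rescalings of $g$, so in degree $k$ the coefficients of $V$ have weight $k-1$ and those of $A$ have weight $k$. In particular $V$ has no term of degree $2$.

Under the involution $\xi\mapsto-\xi$, the vector $V$ and the $(\so\oplus\R)$-part of $A$ in \eqref{eq:system} are odd, and the $i\R$-part of $A$ is even. The involution reverses the rotation, so $(Y,B)$ has the opposite parities. Each substitution therefore commutes with the involution and preserves the parities of $(V,A)$. Since $T$ is even and $S$ is odd, the first claim follows.

For $k=1$ the substitution is $Y=\zeta$, $B=0$, so the new point is $y=\exp_x\zeta$. The variation of the geodesic $\sigma\mapsto\exp_x\sigma\zeta$ with $\phi$ is the Jacobi field $J$ with $J(0)=\xi$ and $\nabla_\sigma J(0)=\nabla_\phi\zeta$. With $m$ parallel along this geodesic,
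\[
\nabla_\sigma^2J=R(\zeta,J)\zeta,\qquad \nabla_\sigma\nabla_\phi m=R(\zeta,J)m .
\]
In flat space $J=(1-\sigma)\xi$. Hence, to first order in the curvature, the new system has
\begin{align*}
V&=\int_0^1r^2R_{y-r\zeta}(\zeta,\xi)\zeta\,dr+\text{terms with }L,\\
A&=\int_0^1rR_{y-r\zeta}(\zeta,\xi)\,dr+\big(-iL(\xi,\xi)-L(\xi,\zeta)+L\xi\wedge\zeta\big)_{y-\zeta}.
\end{align*}
Here $y-r\zeta$ stands for $\exp_y(-r\zeta)$. All later pairs $(Y,B)$ are at least linear in the curvature. So, up to quadratic terms, the later substitutions just replace the Taylor terms of these expressions by their means. With $S^{ab}=\zeta^a\xi^b-\xi^a\zeta^b$, the means are
\[
\langle\zeta^a\zeta^b\rangle=\tfrac12T^{ab},\qquad \langle\zeta^a\xi^b\rangle=\tfrac12S^{ab},\qquad
\langle\zeta^a\zeta^b\zeta^c\xi^d\rangle=\tfrac18\big(T^{ab}S^{cd}+T^{ac}S^{bd}+T^{bc}S^{ad}\big).
\]
In degree $2$ we obtain an imaginary scalar plus $\frac12R(\zeta,\xi)+\frac12(L\xi\wedge\zeta-L\zeta\wedge\xi)$, and the latter equals $QS$ by \eqref{eq:split}. In degree $4$ the real scalar part is the mean of $-\frac12(\nabla_\zeta\nabla_\zeta L)(\xi,\zeta)$, which is \eqref{eq:beta}. The means of $-\frac14(\nabla_\zeta R)(\zeta,\xi)\zeta$ and $\frac18(\nabla_\zeta\nabla_\zeta R)(\zeta,\xi)$ give \eqref{eq:valpha}.
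\end{proof}

The change of variables preserves the conditions $m\cdot m=0$ and $m\cdot\bar m>0$, and we impose them from now on. The letters $\rho$ and $z$ will refer to the new $m$. Let $v(z),\alpha(z),\beta(z)$ be the real cubic polynomials obtained by substituting $T=-z\circ z$ and $S=z$. Then \eqref{eq:normal} gives, for $q=(y,\log\rho)$,
\begin{equation}\label{eq:reduced}
q'=\rho^4\big(v(z),\beta(z)\big)+O(|m|^6),\qquad
\nabla_\phi z=\big(\rho^2Qz+\rho^4\alpha(z)+O(|m|^6)\big)\times z .
\end{equation}

\subsection{Non-degenerate points}\label{sec:poles}

To leading order, $y$ and $\rho$ are constant and $z$ solves Euler's equation
\begin{equation}\label{eq:euler}
dz/dt=Qz\times z
\end{equation}
in the time $t=\rho^2\phi$. It has the first integrals $z\cdot z=1$ and $H=Qz\cdot z\in\CC$. For the full system,
\begin{equation}\label{eq:H}
H'=\rho^4\big((\nabla_{v(z)}Q)z\cdot z+2\alpha(z)\cdot(z\times Qz)\big)+O(|m|^6|z|^2).
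\end{equation}

Suppose that $Q$ has distinct eigenvalues. It is then diagonal in a complex orthonormal basis. In this basis one sees that $Q\kappa\times\kappa=-\kappa$ has exactly four non-zero solutions $\kappa_1,\dots,\kappa_4$, which differ by changing the signs of two components. They give the solutions $\kappa_j/t$ of \eqref{eq:euler}. Since $\kappa_j\cdot\kappa_j=Q\kappa_j\cdot\kappa_j=0$, we can write
\[
i\kappa_j=f_j\wedge k_j ,
\]
where the $k_j$ span the four principal null directions and $f_j$ is a unit vector orthogonal to $k_j$. For $z=\kappa_j/t$ with complex $t$ we have $-z\circ z=|t|^{-2}k_j\otimes k_j$. So each of our cubic polynomials $P$ satisfies
\[
P(\kappa_j/t)=|t|^{-4}\big(\re t\;P(\kappa_j)-\im t\;P(i\kappa_j)\big).
\]
At $z=\kappa_j/t$, the coefficients of $\rho^4$ in $q'$ and $H'$ are
\[
F_j(t)=(v,\beta)(\kappa_j/t),\qquad h_j(t)=t^{-2}\chi_j(\kappa_j/t),\qquad\text{where }\ \chi_j(z)=(\nabla_{v(z)}Q)\kappa_j\cdot\kappa_j+2\alpha(z)\cdot\kappa_j .
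\]
They are odd in $t$ and homogeneous of degrees $-3$ and $-5$. For real $b\ne0$, elementary integration gives
\begin{equation}\label{eq:kicks}
\int_\R F_j(\tau+ib)\,d\tau=\frac{\sgn b}{b^2}\,(v_j,\beta_j),\qquad \int_\R h_j(\tau+ib)\,d\tau=\frac{\sgn b}{b^4}\,\eta_j ,
\end{equation}
where
\begin{equation}\label{eq:data}
v_j=-\tfrac\pi2v(i\kappa_j),\qquad \beta_j=-\tfrac\pi2\beta(i\kappa_j),\qquad \eta_j=\tfrac\pi8\big(2\chi_j(i\kappa_j)-i\chi_j(\kappa_j)\big).
\end{equation}

We call a point $p$ \emph{non-degenerate} if the following conditions hold at $p$.
\begin{enumerate}
\item[(N1)] The eigenvalues of $Q$ are distinct.
\item[(N2)] The vectors $v_1,\dots,v_4$ are linearly independent.
\item[(N3)] Any two of the complex numbers $\eta_1,\dots,\eta_4$ are linearly independent over $\R$.
\item[(N4)] The one-form $\vartheta$ defined near $p$ by $\vartheta(v_j)=\beta_j$ satisfies $d\vartheta\neq0$.
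\end{enumerate}
These conditions depend only on the $5$-jet of $g$ at $p$. They do not depend on the frame: a change of orientation replaces $(v_j,\beta_j,\eta_j)$ by $(-v_j,-\beta_j,-\bar\eta_j)$.

\begin{lm}\label{lm:generic}
The non-degenerate jets form an open and dense semialgebraic subset of the space of $5$-jets of Lorentzian metrics at $0\in\R^4$.
\end{lm}

\begin{proof}
The conditions are open, and they are semialgebraic by the Tarski--Seidenberg theorem. Condition (N1) fails on a set of real codimension $2$, so it defines a dense connected open set of jets. Locally on this set, the degenerate jets are the zeros of one real analytic function (after clearing denominators in $d\vartheta$). It is therefore enough to find one non-degenerate jet.

We add to the Minkowski metric homogeneous polynomials $g_2,g_3,g_4,g_5$ of the indicated degrees. Adding $g_{l+2}$ does not change the lower jets at $0$, and it adds to $\nabla^lR(0)$ the $l$-th derivative of its own linearized curvature. For $g_2,g_3,g_4$ we use solutions of the linearized vacuum equations. In two-spinor notation \cite{PR}, the $l$-th derivative of the linearized Weyl spinor can be any totally symmetric spinor $\Psi_{A_1\dots A_{l+4}A'_1\dots A'_l}$. Indeed, plane waves with a profile of degree $l$ give all complex multiples of $\iota^{\,l+4}\bar\iota^{\,l}$, for any spinor $\iota$, and these span.

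\emph{Condition (N1).} Choose $g_2$ with principal spinors $o_j=(1,w_j)$, where $(w_j)=(0,1,-1,i)$. These four points do not lie on a circle, so $k_1,\dots,k_4$ are linearly independent.

\emph{Condition (N2).} By \eqref{eq:valpha}, $v_j=\frac{\pi}{16}(\nabla_{k_j}W)(f_j,k_j)k_j$. In spinors this is $\lambda_j\bar o_j+o_j\bar\lambda_j$, where $\lambda_{jA}$ is a fixed non-zero multiple of
\[
\Psi_{ABCDEE'}\,o_j^Bo_j^Co_j^Do_j^E\bar o_j^{E'} .
\]
We claim that the four spinors $\lambda_j$ can be prescribed freely. The spinor $\Psi$ amounts to two polynomials $P_0,P_1$ in $w$ of degree at most $5$. The spinor $\lambda_j$ amounts to the value and the derivative of $P_0+\bar w_jP_1$ at $w_j$. Take $P_0=P_2-wP_1$ with $\deg P_2\le2$ and $\deg P_1\le4$. The values at the three real points determine $P_2$. The other five conditions then prescribe $P_1(w_1),\dots,P_1(w_4)$ and $P_1'(w_4)$, so they can be met. Thus we can choose $g_3$ so that $v_j=k_j$ at $0$.

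\emph{Condition (N3).} By \eqref{eq:valpha} and \eqref{eq:data}, adding $g_4$ changes $\eta_j$ by the increment of $\frac{i\pi}{32}(\nabla_{k_j}\nabla_{k_j}Q)\kappa_j\cdot\kappa_j$. This is a non-zero multiple of the contraction of the new spinor $\Psi$ with $o_j^6\bar o_j^2$. By interpolation these four numbers are arbitrary, so we can achieve (N3).

\emph{Condition (N4).} We have
\[
d\vartheta(v_1,v_2)=v_1(\beta_2)-v_2(\beta_1)-\vartheta([v_1,v_2]),
\]
and the last term depends only on the $4$-jet. By \eqref{eq:beta}, up to terms quadratic in $R$,
\[
\beta_j=-\tfrac\pi{16}\big((\nabla_{k_j}\nabla_{k_j}L)(f_j,k_j)-(\nabla_{k_j}\nabla_{f_j}L)(k_j,k_j)\big).
\]
Adding a multiple of $k_1$ to $f_1$, we may assume that $f_1\cdot k_2=0$. Take linear coordinates with $\partial_1=k_1$, $\partial_2=k_2$, $\partial_3=f_1$ at $0$, and with $\partial_4$ orthogonal to these. Let $g_5$ be a multiple of $(x^1)^3(x^2)^2\,dx^1dx^3$. The only non-zero components of its linearized Schouten tensor are
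\[
L_{13}=L_{31}=-3\lambda(x^1)^2x^2,\qquad L_{23}=L_{32}=\lambda(x^1)^3,
\]
where $\lambda$ can be any real number. At $0$, this leaves $v_1(\beta_2)$ unchanged and changes $v_2(\beta_1)$ by a non-zero multiple of $\lambda$. So (N4) holds for a suitable $\lambda$.
\end{proof}

\subsection{Elliptic coordinates}\label{sec:elliptic}

Fix a non-degenerate point $p$, and let $y$ be near $p$. We recall the classical solution of \eqref{eq:euler}. If $H$ is not an eigenvalue of $Q$, the projective closure of $\{z\cdot z=1,\ Qz\cdot z=H\}$ is a smooth elliptic curve, and \eqref{eq:euler} extends to a holomorphic vector field without zeros on it. Its four points at infinity are the directions of the $\kappa_j$. Changing the signs of two components preserves the vector field, so it acts as a translation by a half-period.

Let $z_j(t;y,H)$ be the solution which is at the $j$-th point at infinity when $t=0$. It is an odd elliptic function, so away from its other poles
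\begin{equation}\label{eq:laurent}
z_j=\kappa_j(y)/t+t\cdot(\text{a smooth function of }t,y,H).
\end{equation}
Its poles form a lattice $\Gamma(y,H)$ which does not depend on $j$. For $\omega\in\Gamma$ we have $z_j(t+\omega)=z_{j'}(t)$ for some $j'$, and we say that $\omega$ \emph{leads from $j$ to $j'$}. The three non-zero classes of $\Gamma/2\Gamma$ lead to the three indices $j'\neq j$. Locally $\Gamma$ has a basis $\omega_1,\omega_2$ which is smooth in $y$ and holomorphic in $H$. We regard combinations $n_1\omega_1+n_2\omega_2$ with constant coefficients as functions of $(y,H)$.

Real time carries a solution from one pole to another when some $\omega\in\Gamma$ is real. The next lemma shows that a small change of $H$ in the direction $\eta_j$ achieves this.

\begin{lm}\label{lm:aim}
There are a closed coordinate ball $U$ of non-degenerate points, centred at $p$, and a closed disc $D\subset\CC$ with centre $H_*$, such that the following holds on $U\times D$.
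\begin{enumerate}
\item $H$ is not an eigenvalue of $Q$, and $Qz\cdot z=H$ implies $|z|\ge2$.
\item If $(n_1,n_2)\in\R^2\setminus0$ and $\omega=n_1\omega_1+n_2\omega_2$ is real at $(y,H)$, then $\im(\eta_j\partial_H\omega)\ne0$ there for all $j$.
\item For every $\nu>0$ there is a finite set $\mathcal N$ of primitive elements of $\Gamma$ with the following property. Let $y\in U$ and $j\neq j'$. Then every segment $\{H+\mu\eta_j(y):0\le\mu\le\nu\}\subset D$ contains a point at which some $\omega\in\mathcal N$ leading from $j$ to $j'$ is real and positive.
\end{enumerate}
\end{lm}

\begin{proof}
The first claim holds for large $H$. The substitution $z=H^{1/2}\hat z$, $t=H^{-1/2}\hat t$ preserves \eqref{eq:euler} and gives the curve $\{\hat z\cdot\hat z=1/H,\ Q\hat z\cdot\hat z=1\}$. This curve is still smooth at $1/H=0$. So $H^{1/2}\omega_1$ and $H^{1/2}\omega_2$ are holomorphic in $1/H$ near $0$, with values at $0$ which are independent over $\R$. Therefore, uniformly in $(n_1,n_2)$,
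\[
\partial_H\omega=-\frac{\omega}{2H}\big(1+O(|H|^{-1})\big).
\]
All $\eta_j(p)$ are non-zero by (N3). Choose $H_*$ far out on a ray on which no $\eta_j(p)/H$ is real. The second claim holds at $(p,H_*)$, and hence on a small $U\times D$.

For the third claim, define real functions $n_1,n_2$ of $\mu$ by requiring $n_1\omega_1+n_2\omega_2=1$ along the segment. Differentiation gives
\[
\dot n_1\omega_1+\dot n_2\omega_2=-\eta_j(n_1\partial_H\omega_1+n_2\partial_H\omega_2),
\]
which is not real. So $(\dot n_1,\dot n_2)$ is not a multiple of $(n_1,n_2)$. By compactness, the direction of $(n_1,n_2)$ sweeps an arc of length at least $c\nu$. In each non-zero class modulo $2$, the directions of primitive integer vectors are dense. (Use the vectors $(2k+1,\pm2^l)$ and the action of $GL_2(\Z)$.) So finitely many vectors of each class meet every such arc.
\end{proof}

We now use $(t,H)$ as coordinates on the quadric $z\cdot z=1$, by $z=z_j(t;y,H)$. We also need a phase. Since $|z|^2=1+2|ze_0|^2$ and $|z|\geq2$, the norms $|ze_0|$ and $|z|$ are comparable. Define $\psi$ by
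\begin{equation}\label{eq:phase}
m=e^{-i\psi}(-z\zeta_0+i\zeta_0),\qquad \zeta_0=\rho\,ze_0/|ze_0| .
\end{equation}
Then $e^{i\psi}m^0$ is real, and $|m^0|$, $|m|$ and $\rho|z|$ are comparable.

We write $f=O_1(\rho^k|t|^{-l})$ if the following are $O(\rho^k|t|^{-l})$, uniformly in $\psi$: the function $f$, its first derivatives in $H$ and $q$, and $|t|$ times its first derivatives in $t$. Derivatives are taken in the real sense.

\begin{lm}\label{lm:equations}
Let $\rho$ be small and $(y,H)\in U\times D$. Suppose that $t$ is bounded, that its distance from $\Gamma\setminus0$ is bounded below, and that $|t|\ge c\rho^{1/2}$. Then $\psi$ can be used as time, and
\begin{equation}\label{eq:main}
\frac{dt}{d\psi}=\rho^2+O_1(\rho^4|t|^{-2}),\quad
\frac{dH}{d\psi}=\rho^4h_j(t)+O_1(\rho^4|t|^{-4}),\quad
\frac{dq}{d\psi}=\rho^4F_j(t)+O_1(\rho^4|t|^{-2}).
\end{equation}
\end{lm}

\begin{proof}
By \eqref{eq:laurent} and \eqref{eq:phase}, $z=\kappa_j/t+O_1(|t|)$ and $m=O_1(\rho|t|^{-1})$. The remainders in \eqref{eq:reduced} are thus $O_1(\rho^6|t|^{-6})$, which is $O_1(\rho^4|t|^{-2})$ because $\rho^2\le C|t|^4$. So \eqref{eq:reduced} and \eqref{eq:H} give the last two equations, with $\phi$ in place of $\psi$.

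In the frame, $z'=\rho^2Qz\times z+O_1(\rho^4|t|^{-4})$. Hence
\[
(t'-\rho^2)\,\partial_tz_j=O_1(\rho^4|t|^{-4})-H'\partial_Hz_j-y'\partial_yz_j .
\]
By \eqref{eq:laurent}, $\partial_Hz_j=O_1(|t|)$ and $\partial_yz_j=O_1(|t|^{-1})$. So the whole right hand side is $O_1(\rho^4|t|^{-4})$. The vector $t^2\partial_tz_j$ is smooth and has no zeros, which gives the first equation.

Finally, \eqref{eq:normal} gives $\psi'=-\im\big((m^0)'/m^0\big)=1+O_1(\rho^2|t|^{-2})$. Division by this factor does not change the form of the equations.
\end{proof}

\subsection{Collisions}\label{sec:collisions}

By \eqref{eq:kicks} and \eqref{eq:main}, a passage at a distance of order $\rho^{1/2}$ from a pole should change $H$ by an amount of order $1$ and $q$ by an amount of order $\rho$. To make this precise we fix constants, in the following order.
\begin{enumerate}
\item Take $\delta>0$ such that all non-zero points of $\Gamma$ have modulus greater than $6\delta$ on $U\times D$.
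\item Take $C_0$ with $\int_\R|h_j(\tau+i)|\,d\tau\le C_0$ on $U$. In particular $|\eta_j|\le C_0$.
\item Take $\mu_0>0$ such that $100C_0\mu_0$ is less than the radius of $D$, and put $b_0=(\mu_0/2)^{-1/4}+1$.
\item Take $\nu\in(0,\mu_0)$, to be specified in Section \ref{sec:spirals}, and the set $\mathcal N$ of Lemma \ref{lm:aim}.
\item Let $K-1$ be the maximum of $(|\eta_j|+|\eta_j\partial_H\omega|)/|\im(\eta_j\partial_H\omega)|$ over all $j$, all $\omega\in\mathcal N$, and all points of $U\times D$ at which $\omega$ is real.
\end{enumerate}
Let $U'$ be the ball with centre $p$ and half the radius of $U$.

A \emph{beam at the pole $j$} is a $C^1$ family of initial data $(t,H,q)(b)$, $|b|\le b_0$, in the $j$-th coordinates and at a common time $\psi$, which satisfies
\begin{equation}\label{eq:beam}
\im t=\varepsilon b,\qquad -3\delta\le t_0\le-\delta,\qquad |\partial_bt|+|\partial_bH|\le K\varepsilon,\qquad |\partial_bq|\le\varepsilon^{5/2}.
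\end{equation}
Here $t_0$, $H_0$ and $q_0=(y_0,\log\rho_0)$ are the values at $b=0$, and $\varepsilon=\rho_0^{1/2}$. We call these values the \emph{axis} of the beam. A \emph{descendant} of a beam is a beam obtained by following the solutions from a closed subinterval of it for a common time and then changing the parameter.

\begin{lm}\label{lm:collision}
Consider a beam at the pole $j$ with $y_0\in U'$, $|H_0-H_*|\le50C_0\mu_0$ and $\rho_0$ sufficiently small. Let $\mu$ be real, with $\mu_0/2\le|\mu|\le3\mu_0$. Suppose that $\omega\in\mathcal N$ leads from $j$ to $j'$ and is real and positive at $(y_0,H_0+\mu\eta_j)$. Then the beam has a descendant at the pole $j'$ whose axis satisfies
\begin{equation}\label{eq:step}
H_1=H_0+\mu\eta_j+O(\rho_0^{1/2}),\qquad q_1=q_0+\rho_0\sgn(\mu)|\mu|^{1/2}(v_j,\beta_j)+O(\rho_0^{5/4}).
\end{equation}
The time $\psi$ increases by at least $\delta\rho_0^{-2}$, and on the way $q=q_0+O(\rho_0)$ and $m=O(\rho_0^{1/2})$. Here $\eta_j,v_j,\beta_j$ are evaluated at $y_0$. All constants are independent of the beam, of $\mu$ and of $\omega$.
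\end{lm}

\begin{proof}
Put $b_*=\sgn(\mu)|\mu|^{-1/4}$ and $\omega_*=\omega(y_0,H_0+\mu\eta_j)$. We follow the solutions with $|b-b_*|\le\varepsilon^{1/2}$. Let $\tau$ be $\varepsilon^4$ times the elapsed time $\psi$, and let it run from $0$ to $\tau_1=\omega_*-2\delta-t_0>\delta$. With $r=\rho/\rho_0$, the equations \eqref{eq:main} read
\begin{equation}\label{eq:tau}
\dot t=r^2+O_1(\varepsilon^4|t|^{-2}),\quad \dot H=\varepsilon^4r^4h_j+O_1(\varepsilon^4|t|^{-4}),\quad \dot q=\varepsilon^4r^4F_j+O_1(\varepsilon^4|t|^{-2}).
\end{equation}
We compare $t$ with the straight line $\ell(\tau,b)=t|_{\tau=0}+\tau$. Note that $|\ell|\ge c\varepsilon$ and $\int|\ell|^{-k}d\tau=O(\varepsilon^{1-k})$ for $k\geq 2$.

\emph{The solutions.} Suppose that up to some time we have $|t-\ell|\le\varepsilon^{3/2}$, $|q-q_0|\le\varepsilon$ and $H\in D$, and that the distance from $t$ to $\Gamma\setminus0$ is at least a small fixed constant. Then Lemma \ref{lm:equations} applies. Integrating the third equation and then the first gives
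\begin{equation}\label{eq:c0a}
q=q_0+O(\varepsilon^2),\qquad t=\ell+O(\varepsilon^2).
\end{equation}
We insert this into \eqref{eq:tau} and use \eqref{eq:beam}. With $h_j$ and $F_j$ now evaluated at $y_0$, we get
\begin{equation}\label{eq:c0b}
H=H_0+\varepsilon^4\int_0^\tau h_j(\ell)\,d\tau+O(\varepsilon),\qquad q=q_0+\varepsilon^4\int_0^\tau F_j(\ell)\,d\tau+O(\varepsilon^{5/2}).
\end{equation}
In particular $|H-H_0|\le4C_0\mu_0$, so $H$ stays in the interior of $D$.

While $|\re\ell|\le4\delta$, the distance from $t$ to $\Gamma\setminus0$ is at least $\delta$. Afterwards $H=H_0+\mu\eta_j+O(\varepsilon^{1/2})$ by \eqref{eq:kicks}, so the lattice is close to $\Gamma(y_0,H_0+\mu\eta_j)$. The real points of this last lattice are $\omega_*\Z$, because $\omega$ is primitive. Its other points are at a distance from the real axis which is at least the covolume divided by $\omega_*$, and this is bounded below because $\mathcal N$ is finite. Also $\re\ell\le\omega_*-2\delta+O(\varepsilon)$. So none of our assumptions can fail, and \eqref{eq:c0a} and \eqref{eq:c0b} hold up to $\tau_1$. Moreover $|m|\le C\rho/|t|=O(\varepsilon)$.

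\emph{Their derivatives.} Put
\[
N=\varepsilon^{-1}|\partial_bt|+|\partial_bH|+\varepsilon^{-2}|\partial_bq|,\qquad w=\varepsilon|\ell|^{-2}.
\]
Then $N=O(1)$ at $\tau=0$, and $\int w\,d\tau=O(1)$. We differentiate \eqref{eq:tau} in $b$ at fixed $\tau$. Using \eqref{eq:c0a} and $|\ell|\ge c\varepsilon$, we find
\[
|\partial_b\dot t|\le C\varepsilon^2N,\qquad |\partial_b\dot q|\le C\varepsilon^2wN,\qquad
|\partial_b\dot H-\varepsilon^4\,dh_j(\ell)\,\partial_bt|\le C\varepsilon wN .
\]
Here $dh_j$ is the real differential in $t$, and $|\varepsilon^4\,dh_j(\ell)\,\partial_bt|\le CwN$. Gronwall's inequality gives $N=O(1)$ up to $\tau_1$. Hence $\partial_bq=O(\varepsilon^2)$ and $\partial_bt=\partial_b\ell+O(\varepsilon^2)$. At the time $\tau_1$ we obtain
\[
\partial_bH=\partial_b\Big(\varepsilon^4\int_0^{\tau_1}h_j(\ell)\,d\tau\Big)+O(\varepsilon)=-4|b|^{-5}\eta_j+O(\varepsilon).
\]
In the last step we extended the integral to the whole line, at a cost of $O(\varepsilon^5)$, and used \eqref{eq:kicks}.

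\emph{The new beam.} At the time $\tau_1$ we pass to the $j'$-th coordinates, in which $t$ is replaced by $\tilde t=t-\omega(y,H)$. At $b=b_*$ we have $\tilde t=-2\delta+O(\varepsilon)$. On the whole interval
\[
\partial_b\tilde t=4|b|^{-5}\eta_j\,\partial_H\omega(y_0,H_0+\mu\eta_j)+O(\varepsilon^{1/2}).
\]
By Lemma \ref{lm:aim}, $|\partial_b\im\tilde t|\ge c$. So $\im\tilde t$ vanishes at some $b_1=b_*+O(\varepsilon)$, which we take as the new axis. The new value of $\varepsilon$ is $\varepsilon_1=\varepsilon(1+O(\varepsilon^2))$. The new parameter $\tilde b=\im\tilde t/\varepsilon_1$ covers $[-b_0,b_0]$ on an interval of length $O(\varepsilon)$ around $b_1$. On this interval $|\partial_{\tilde b}\tilde t|+|\partial_{\tilde b}H|\le K\varepsilon_1$ by the definition of $K$, and $|\partial_{\tilde b}q|=O(\varepsilon^3)\le\varepsilon_1^{5/2}$. Thus we have a beam. Finally, \eqref{eq:step} follows from \eqref{eq:c0b} and \eqref{eq:kicks} at $b=b_1$.
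\end{proof}

\subsection{Spirals to a given point}\label{sec:spirals}

In \eqref{eq:step} the kick of $H$ is linear in $\mu$, but the kick of $q$ is not. This lets us move $q$ while bringing $H$ back. Call a beam \emph{tuned} if it is at the pole $1$ and $|H_0-H_*|\le13C_0\nu$. Let $U''$ be the open ball with centre $p$ and a quarter of the radius of $U'$.

\begin{lm}\label{lm:steer}
If $\nu$ is small enough, the following holds. Consider a tuned beam with $y_0\in U''$ and $\rho_0$ sufficiently small, and let $p'\in U''$. Then the beam has a tuned descendant whose axis satisfies
\begin{equation}\label{eq:steer}
|y_1-p'|\le C_1\rho_0,\qquad \big|\log(\rho_1/\rho_0)-\vartheta_{p'}(p'-y_0)\big|\le C_1\big(|p'-y_0|^2+\rho_0^{1/4}\big).
\end{equation}
On the way $\rho\le C_1\rho_0$ and $|y-p'|\le|y_0-p'|+C_1\rho_0$. The constant $C_1$ and the required smallness of $\rho_0$ are independent of the beam and of $p'$.
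\end{lm}

\begin{proof}
Choose signs $\sigma_1,\dots,\sigma_4$. A \emph{round} consists of twelve collisions, at the poles $1,2,3,4$ taken three times in this cyclic order. At the three visits to the pole $j$ we plan the values
\[
\mu=\sigma_j\mu_0,\qquad \sigma_j\mu_0,\qquad -2\sigma_j\mu_0 .
\]
By (N3) we can write $H_*-H_0=c_1\eta_1+c_2\eta_2$ with real $c_1,c_2=O(\nu)$. We add $c_1$ and $c_2$ to the values planned for the first two collisions. At each collision we then increase the planned value by at most $\nu$, using Lemma \ref{lm:aim}, so that Lemma \ref{lm:collision} takes the beam to the next pole.

We fix $\nu$, depending only on $U$, $C_0$ and $\mu_0$, so small that two things hold for all such values. First, $\mu_0/2\le|\mu|\le3\mu_0$. Second, the sum $d_j$ of $\sgn(\mu)|\mu|^{1/2}$ over the three visits to the pole $j$ satisfies
\[
\tfrac12\mu_0^{1/2}\le\sigma_jd_j\le\mu_0^{1/2}.
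\]
This is possible because $\frac12<2-\sqrt2<1$. During the round the axis satisfies $|H-H_*|\le50C_0\mu_0$. At its end $|H-H_*|\le12C_0\nu+O(\rho_0^{1/2})$, so the beam is tuned again. By \eqref{eq:step}, a round which starts at $(y,\rho)$ changes the axis by
\begin{equation}\label{eq:round}
\Delta y=\rho\sum_jd_jv_j(y)+O(\rho^{5/4}),\qquad \Delta\log\rho=\vartheta_y(\Delta y)+O(\rho^{5/4}).
\end{equation}

Choose $\sigma_j$ so that the Euclidean product of $\sigma_jv_j(y)$ with $p'-y$ is non-negative. By (N2), the product of $\Delta y$ with $p'-y$ is then at least $2c\rho|p'-y|$, while $|\Delta y|=O(\rho)$. So the round decreases $|p'-y|$ by at least $c\rho$, unless $|p'-y|\le C\rho$. We perform such rounds until the last inequality holds.

The sum of $\rho$ over the rounds is at most $|p'-y_0|/c$. By \eqref{eq:round}, the ratio $\rho/\rho_0$ therefore stays between two positive constants. So $\rho$ remains small, the axis remains in $U'$, and the process stops after finitely many rounds. Summing \eqref{eq:round} and using $\vartheta_y=\vartheta_{p'}+O(|p'-y_0|)$ gives \eqref{eq:steer}.
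\end{proof}

\begin{thm}\label{thm:main}
Let $p$ be a non-degenerate point of a four-dimensional Lorentzian manifold. Then there is a spacelike conformal geodesic which spirals to $p$.

More generally, $p$ has a neighbourhood in which every non-empty compact connected set $\Lambda$ is the set of limit points, as $s\to\infty$, of a spacelike conformal geodesic $\gamma\colon[0,\infty)\to M$ with $a\cdot a\to+\infty$.
\end{thm}

\begin{proof}
The neighbourhood is $U''$. Say that a tuned beam is \emph{$r$-close} to $p'$ if $\rho_0\le r$ and $|y_0-p'|\le r$. We first prove the following claim. For every $p'\in U''$ and $r_0>0$ there is $r>0$ such that a beam which is $r$-close to $p'$ has $r'$-close descendants for all $r'>0$, and these are reached with $|y-p'|\le r_0$ and $\rho\le r_0$ all the way.

Since $d\vartheta\ne0$ at $p'$, there is a smooth loop in $U''$, based at $p'$ and within $r_0/4$ of it, over which $\vartheta$ has a negative integral. A sufficiently fine partition $p'=x_0,x_1,\dots,x_n=p'$ of this loop satisfies
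\[
\sum_{i=1}^n\Big(\vartheta_{x_i}(x_i-x_{i-1})+C_1|x_i-x_{i-1}|^2\Big)<0 .
\]
Apply Lemma \ref{lm:steer} with the targets $x_0,x_1,\dots,x_n$ in turn. If $r$ is small, this decreases $\log\rho$ by at least a fixed positive amount and ends within $O(\rho_0)$ of $p'$. Meanwhile $\rho=O(\rho_0)$ and $|y-p'|\le r_0$. We can repeat the loop as often as we like, which proves the claim.

Since $\Lambda$ is compact and connected, there is a sequence $p_n\in\Lambda$ with $|p_{n+1}-p_n|\to0$ whose set of limit points is $\Lambda$. Let $r_n\le 1/n$ be given by the claim for $p'=p_n$ and $r_0=1/n$. Start with the beam $t=-2\delta+i\varepsilon b$, $H=H_*$, $y=p_1$, with a small constant $\rho\le r_1$. Given a beam which is $r_n$-close to $p_n$, we use the claim to make $\rho$ much smaller than $r_{n+1}$. We then apply Lemma \ref{lm:steer} with the target $p_{n+1}$, and obtain a descendant which is $r_{n+1}$-close to $p_{n+1}$.

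These descendants correspond to nested compact intervals of the first beam. A point of their intersection gives a solution of \eqref{eq:normal} which takes part in all the collisions. Along it $\rho\to0$ and the set of limit points of $y$ is $\Lambda$. By Lemma \ref{lm:collision} also $m\to0$. By Lemmas \ref{lm:average} and \ref{lm:system}, the solution defines a spacelike conformal geodesic $x=y+O(|m|)$ with $a\cdot a=\rho^{-2}(1+O(|m|))$. There are infinitely many collisions, and each contributes at least $c\rho\cdot\rho^{-2}$ to the proper length. So the length is infinite. For $\Lambda=\{p\}$ the curve is a spiral to $p$.
\end{proof}

\begin{cor}\label{cor:generic}
In dimension $4$ the following holds.
\begin{enumerate}
\item For a residual set of Lorentzian metrics on $M$, in the Whitney $C^\infty$ topology, there is a spiral to every point of an open dense subset of $M$ whose complement has measure zero.
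\item Let $I$ be a continuous function of a finite jet of a Lorentzian metric, for example a polynomial conformal invariant. If $I(p)\ne0$ always excludes spirals to $p$, then $I$ vanishes identically.
\end{enumerate}
\end{cor}

\begin{proof}
By Lemma \ref{lm:generic}, over each chart the degenerate jets form a closed set which is a finite union of submanifolds of positive codimension. By Thom's jet transversality theorem \cite{GG}, for a residual set of metrics the $5$-jet is transverse to all these submanifolds, for all charts of a countable atlas. The degenerate points of such a metric form a closed set of measure zero. Theorem \ref{thm:main} applies at all other points.

If $I$ is not identically zero, then by Lemma \ref{lm:generic} it is non-zero at a non-degenerate point of some metric. By Theorem \ref{thm:main} there is a spiral to this point.
\end{proof}

\section{Summary and outlook}

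At a regular point of a Lorentzian manifold, a conformal geodesic can fail only by being a spacelike spiral of infinite length. In dimension $4$ this happens at almost every point of a generic spacetime. The sufficient condition involves only a $5$-jet. It is therefore stable under $C^5$-small perturbations and is met by real analytic metrics, including polynomial ones. Vacuum metrics have no spirals, but arbitrarily small perturbations of them have spirals almost everywhere.

Our spirals come from carefully chosen initial data, and we do not know how large the set of such data is. It would also be interesting to decide which matter models admit non-degenerate solutions of the Einstein equations. Finally, the proof uses dimension $4$ twice: the motion of the plane is integrable, and the number of poles equals the dimension. We leave open whether almost every point is the limit of a spiral for generic Lorentzian metrics of higher dimension.

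\begin{thebibliography}{99}

\bibitem{yano} K.~Yano, \emph{The Theory of Lie Derivatives and its Applications}. North-Holland, 1957.

\bibitem{BE} T.~N. Bailey and M.~G. Eastwood, ``Conformal circles and parametrizations of curves in conformal manifolds,'' \emph{Proc. Amer. Math. Soc.}, vol.~108, pp.~215--221, 1990.

\bibitem{schmidt} B.~G. Schmidt, ``A new definition of conformal and projective infinity of space-times,'' \emph{Commun. Math. Phys.}, vol.~36, pp.~73--90, 1974.

\bibitem{FS} H.~Friedrich and B.~G. Schmidt, ``Conformal geodesics in general relativity,'' \emph{Proc. R. Soc. Lond. A}, vol.~414, pp.~171--195, 1987.

\bibitem{tod} P.~Tod, ``Some examples of the behaviour of conformal geodesics,'' \emph{J. Geom. Phys.}, vol.~62, pp.~1778--1792, 2012. arXiv:1204.6151.

\bibitem{DT} M.~Dunajski and P.~Tod, ``Conformal geodesics on gravitational instantons,'' \emph{Math. Proc. Camb. Phil. Soc.}, vol.~173, pp.~123--154, 2022.

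\bibitem{CDT} P.~Cameron, M.~Dunajski, and P.~Tod, ``Conformal geodesics cannot spiral,'' \emph{J. Differential Geom.}, vol.~128, pp.~557--581, 2024.

\bibitem{kaminski} W.~Kami\'nski, ``Spiraling conformal geodesics,'' arXiv:2509.00606, 2025.

\bibitem{erratum} P.~Cameron, M.~Dunajski, and P.~Tod, ``Conformal geodesics cannot spiral -- Erratum,'' arXiv:2601.21201, 2026.

\bibitem{CS} A.~\v{C}ap and J.~Slov\'ak, \emph{Parabolic Geometries I}. American Mathematical Society, 2009.

\bibitem{BM} S.~V. Bolotin and R.~S. MacKay, ``Periodic and chaotic trajectories of the second species for the $n$-centre problem,'' \emph{Celestial Mech. Dynam. Astronom.}, vol.~77, pp.~49--75, 2000.

\bibitem{BG} N.~Br\"annstr\"om and V.~Gelfreich, ``Drift of slow variables in slow-fast Hamiltonian systems,'' arXiv:0710.1576, 2007.

\bibitem{BDG} N.~Br\"annstr\"om, E.~De Simone, and V.~Gelfreich, ``Geometric shadowing in slow-fast Hamiltonian systems,'' arXiv:0905.3087, 2009.

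\bibitem{PR} R.~Penrose and W.~Rindler, \emph{Spinors and Space-Time}, vols.~1 and 2. Cambridge University Press, 1984 and 1986.

\bibitem{GG} M.~Golubitsky and V.~Guillemin, \emph{Stable Mappings and Their Singularities}. Springer, 1973.

\end{thebibliography}

\end{document}
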